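\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crr}{cr}
\newcommand{\ID}{\mathbb{I}_{\mathcal{D}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1.} #2\par\smallskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of Allegretti's formula\\ for laminations on a doubled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allegretti attached to each integral lamination on the double of a surface a
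function on the cluster symplectic double. He proved that this function is a
ratio of products of $F$-polynomials, multiplied by a Laurent monomial. We give
a short proof. One calculation with $2\times2$ matrices handles arcs and loops
together and shows that the exponents of the highest term are tropical
coordinates of the lamination. Their integrality is then immediate. We also
treat the boundary orientations and the seeds that the original argument leaves
aside.
\end{abstract}

\section{Introduction}

This paper concerns the $F$-polynomial formula of Allegretti's
thesis~\cite{thesis}. We begin by recalling its setting, stating it, and
comparing our proof with the earlier one.

\subsection{Origins of the formula}

Let $S$ be a decorated surface: it is compact and oriented, and finitely many
points are marked on its nonempty boundary. The double $S_{\mathcal D}$ is the
union of $S$ and its mirror image $S^\circ$ along the boundary, with the marked
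points removed. Fock and Goncharov~\cite{dilog,double} associated to $S$ a
cluster variety $\mathcal D$, the \emph{symplectic double}, whose positive real
points are essentially hyperbolic structures on $S_{\mathcal D}$. A seed with
exchange matrix $\varepsilon$ gives coordinates $B_1,\dots,B_n,X_1,\dots,X_n$
on $\mathcal D$. We write
\[
\hX_i=X_i\prod_jB_j^{\varepsilon_{ij}},\qquad
B^g=\prod_iB_i^{g_i},\qquad X^h=\prod_iX_i^{h_i}.
\]

In~\cite{Dlam,thesis}, Allegretti assigned tropical coordinates $b_i,x_i$ to a
lamination $l$ on $S_{\mathcal D}$. The laminations with integer coordinates
form the set $\mathcal D(\Z^t)$. He also defined a function $\ID(l)$. To obtain
it, one cuts $l$ into a family $\C$ of curves on $S$ and a family $\C^\circ$ of
curves on $S^\circ$, and divides the lambda lengths and traces of the second
family by those of the first.

\subsection{Summary of main results}

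We prove the following statement. It is Theorem~1.2.4 of~\cite{thesis},
together with its more detailed versions, Theorems~6.2.9 and~6.2.10.

\begin{theorem}[Allegretti]\label{thm:main}
Let $l$ be a doubled lamination with integer weights. In every seed,
\[
\ID(l)=\frac{\prod_{c\in\C^\circ}F_c(\hX)}{\prod_{c\in\C}F_c(X)}\,B^gX^h
\]
with polynomials $F_c$ and vectors $g\in\Z^n$, $h\in\frac12\Z^n$. The following
are equivalent: $l$ belongs to $\mathcal D(\Z^t)$; the vector $h$ is integral;
the function $\ID(l)$ is rational.
\end{theorem}

For arcs, the $F_c$ are $F$-polynomials in the sense of Fomin and
Zelevinsky~\cite{FZ}. We prove this as well (Propositions~\ref{prop:FZ}
and~\ref{prop:tagged}).

The proof in~\cite{Dlam,thesis} starts from the separation formula
of~\cite{FZ} and the matrix formula of~\cite{MW}. It computes
$\mathbf g$-vectors from perfect matchings of snake graphs~\cite{MSW}, and then
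shows that their alternating sum gives a monomial in the $X_i^{1/2}$. Loops are
treated separately. Finally, two homological arguments show that the
integrality of $h$ and the integrality of $b$ are each equivalent to the
vanishing of one class in $H_1(S,\Z/2\Z)$.

We replace all of these steps by a direct calculation of the monomial. Let
$G_c$ be $F_c$ divided by its highest term, and let $x^\circ\in\Z^n$ be the
vector of shear coordinates of $\C^\circ$.

\begin{theorem}\label{thm:explicit}
In the coordinates given by an ideal triangulation,
\[
\ID(l)=\frac{\prod_{c\in\C^\circ}G_c(\hX)}{\prod_{c\in\C}G_c(X)}\,
B^{-x^\circ}X^{b}.
\]
\end{theorem}

Here is the idea. At each point where $l$ crosses $\partial S$, the definition
of $b$ asks for a place to cut off two spirals, and the definition of $\ID(l)$
asks for a horocycle. We take the horocycle from the triangle in which the
spirals are cut. Every crossing of an edge $i$ then contributes $X_i^{1/2}$ to
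the highest term of a curve, and counting these crossings is the definition
of~$b$.

The tools are not new. The matrices are those of Fock and
Goncharov~\cite{IHES,dual}. Allegretti uses them for loops, and
Theorem~\ref{thm:explicit} is an analog of the description of highest terms
in~\cite[Theorem~12.2]{IHES}. Musiker and Williams~\cite{MW} express the
polynomial of an arc as a matrix entry. Our corner weight $\kappa$ is the square
root of Penner's $h$-length~\cite{Penner}, and $\kappa^{-2}$ is the variable
$W_{i,\Delta}$ whose cancellation is used in~\cite[Lemma~6.2.3]{thesis}. The
relation between $\mathbf g$-vectors and shear coordinates appears
in~\cite[Proposition~5.2]{Reading}. For the cluster Poisson variety of a surface
without punctures, Allegretti~\cite{categorified} expresses the analog of $h$
through intersection numbers. What we add is the common choice of cutoff and
horocycle, and the resulting exact formula on the double.

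\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:proof}
proves both theorems for the seed of a triangulation, assuming that the holes
crossed by $l$ are oriented as boundary components of $S$. This is the
generality of the proof in~\cite{thesis}, and here we quote nothing but
definitions. Section~\ref{sec:general} removes the two restrictions. It uses a
description of all the seeds, which is derived in Appendix~\ref{app} from known
facts about self-folded triangles.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the definitions from~\cite[Sections~3.4, 4.3, 5.1.3
and~6.2.1]{thesis}. We identify $S^\circ$ with $S$ by the mirror map. The words
``left'', ``right'' and ``counterclockwise'' always refer to the orientation
of~$S$.

\subsection{Points of the symplectic double}

A \emph{hole} is a boundary circle without marked points. Shrink the holes to
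punctures and fix an ideal triangulation $T$ with internal edges $1,\dots,n$.
Self-folded triangles are allowed. Let $\tilde T$ be the lift of $T$ to the
universal cover.

As in~\cite{Dlam}, we evaluate functions at positive real points. This fixes
all signs and square roots, and nothing is lost because these points are
Zariski dense. Such a point provides the following data.
\begin{enumerate}
\item The monodromies $\rho,\rho^\circ:\pi_1(S)\to PSL_2(\R)$ of hyperbolic
structures on the two halves.
\item Lines $V_p,V_p^\circ\subset\R^2$ for each vertex $p$ of $\tilde T$. The
maps $p\mapsto V_p$ and $p\mapsto V_p^\circ$ are equivariant injections into
$\mathbb{RP}^1$, each preserving or reversing the cyclic order.
\item An equivariant family of linear isomorphisms $V_p\to V_p^\circ$,
$v\mapsto v^\circ$, defined up to sign. We call $v^\circ$ the \emph{partner}
of~$v$.
\end{enumerate}
A nonzero vector $\pm v\in V_p$ is the same as a horocycle at $p$. Choose one
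such vector $v_p$ at every vertex, not necessarily equivariantly, and put
\[
A_{pq}=|\det(v_p,v_q)|,\qquad A^\circ_{pq}=|\det(v_p^\circ,v_q^\circ)|.
\]
Let $Z$ be a positive function on the edges of $\tilde T$. If $e$ is the
diagonal $13$ of a quadrilateral with vertices $1,2,3,4$ in counterclockwise
order, write $\crr_e(Z)=Z_{12}Z_{34}/(Z_{14}Z_{23})$. The numbers
\[
B_e=A_e^\circ/A_e,\qquad X_e=\crr_e(A),\qquad
\hX_e=\crr_e(A^\circ)=X_e\crr_e(B)
\]
depend only on the image of $e$ in $T$. It is part of the definition of
$\mathcal D$ that $B_e=1$ on external edges. If $T$ has no self-folded
triangles, the $B_i$ and $X_i$ are the coordinates of its seed, and
$\crr_i(B)=\prod_jB_j^{\varepsilon_{ij}}$.

\subsection{Doubled laminations}

\begin{definition}
A \emph{doubled lamination with integer weights} is a finite family $l$ of
disjoint simple closed curves on $S_{\mathcal D}$, up to homotopy, with positive
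integer weights. No curve may contract to a point or to a removed marked point.
Each hole that meets a curve or is parallel to one is given an orientation.
\end{definition}

Put $l$ in minimal position with respect to $\partial S$. Replace a curve of
weight $k$ that meets $\partial S$ by $k$ parallel copies. Replace each homotopy
class of the remaining curves, of total weight $k$, by one loop traversed $k$
times. A loop parallel to a hole is placed in $S$ if the hole is oriented as a
boundary component of $S$, and in $S^\circ$ otherwise. Cutting along
$\partial S$ now gives the families $\C$ and $\C^\circ$, both of which we draw
on~$S$.

We call a point of $l\cap\partial S$ a \emph{junction}. At a junction, one end
of an arc of $\C$ meets one end of an arc of $\C^\circ$. A hole is
\emph{reversed} if it contains a junction and its orientation is opposite to the
one induced from $S$. A lift $z$ of a junction determines a vertex $p(z)$ of
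$\tilde T$. This is the lifted hole containing $z$, or else the first marked
point after $z$ along the oriented boundary.

Let the edges of $T$ spiral into each hole containing a junction, in the
direction of its orientation, and pull the curves tight. In each triangle of
$\tilde T$ that it visits, an oriented curve goes around one vertex. We say that
it \emph{turns left} or \emph{right} according to the side on which this vertex
lies. If $z$ is not on a hole, an arc travelling to $z$ ends on an external edge
with left endpoint $p(z)$. If $z$ is on a hole, the arc eventually turns around
$p(z)$ forever: to the right if the hole is reversed, and to the left otherwise.

The two arcs ending at $z$ therefore eventually meet the same edges, all
incident to $p(z)$. Choose one of these edges, equivariantly in $z$, and
\emph{stop both arcs on this same edge}. If $z$ is not on a hole, take the
external edge. Otherwise take an edge far enough along that every truncated arc
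still passes through a triangle.

\begin{definition}
For $c$ in $\C$ or $\C^\circ$, let $a_{c,i}$ be half the number of times the
truncated curve crosses the edge $i$, endpoints not counted. Give a crossing of
the untruncated curve the sign $+1$ if the curve turns left before it and right
after it, $-1$ in the opposite case, and $0$ if the two turns agree. Let
$x_{c,i}\in\Z$ be the sum of the signs on the edge $i$. Put
\begin{equation}\label{eq:b}
b=\sum_{c\in\C^\circ}a_c-\sum_{c\in\C}a_c,\qquad
x=\sum_{c\in\C}x_c,\qquad x^\circ=\sum_{c\in\C^\circ}x_c .
\end{equation}
\end{definition}

Then $b$ and $x$ are the tropical coordinates of $l$. In~\cite{thesis} the
cutoffs are described one edge at a time. Both procedures discard matching
pairs of crossings, one from each of the two arcs at a junction, until finitely
many crossings remain, so they give the same $b$. As $x$ is integral, $l$ lies
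in $\mathcal D(\Z^t)$ exactly when $b\in\Z^n$.

\subsection{The function of a lamination}

\begin{definition}\label{def:I}
Suppose no hole is reversed. Choose nonzero vectors $v_z\in V_{p(z)}$,
equivariantly in~$z$. If an arc $c$ lifts to an arc from $z$ to $z'$, put
$A_c=|\det(v_z,v_{z'})|$. If $c$ is a loop not parallel to a hole, put
$A_c=|\tr\rho(c)|$. If $c$ is parallel to a hole, orient it with the hole on its
left, and let $A_c$ be the absolute value of the eigenvalue of $\rho(c)$ on the
corresponding line $V_p$. Define $A_c^\circ$ in the same way from $v_z^\circ$,
$\rho^\circ$ and $V_p^\circ$. Then
\[
\ID(l)=\frac{\prod_{c\in\C^\circ}A_c^\circ}{\prod_{c\in\C}A_c}.
\]
\end{definition}

Rescaling $v_z$ multiplies the numerator and the denominator by the same
number, so we are free to choose these vectors. Reversed holes are postponed to
Section~\ref{sec:general}.

\section{Expression in terms of $F$-polynomials}\label{sec:proof}

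Throughout this section no hole is reversed. We carry a basis of $\R^2$ along
each curve, read off $A_c$ and $A_c^\circ$, and multiply the results.

\subsection{Frames along a curve}

For a positive function $Z$ on edges and a triangle $t=pqr$ of $\tilde T$, put
\[
\kappa_{t,p}(Z)=\Bigl(\frac{Z_{qr}}{Z_{pq}Z_{pr}}\Bigr)^{1/2}.
\]
If a curve passes from $t$ to $t'$ across the edge $e=pq$ with $p$ on its left,
then the definitions give
\begin{equation}\label{eq:kappa}
\kappa_{t,p}(Z)\,\kappa_{t,q}(Z)=Z_{e}^{-1},\qquad
\kappa_{t',p}(Z)=\crr_e(Z)^{1/2}\,\kappa_{t,p}(Z).
\end{equation}
The first identity holds for external edges as well.

Let $u_{t,p}=\kappa_{t,p}(A)v_p$. The three vectors attached to $t$ have
pairwise determinants $\pm1$. This property determines them up to sign, so they
are equivariant. The same applies to the vectors
$\hat u_{t,p}=\kappa_{t,p}(A^\circ)v_p^\circ$. Since $A^\circ=AB$, the partner
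of $u_{t,p}$ is
\begin{equation}\label{eq:partner}
u_{t,p}^\circ=\kappa_{t,p}(B)^{-1}\,\hat u_{t,p}.
\end{equation}

Suppose an oriented curve enters or leaves $t$ through the side $pq$, with $p$
on its left. Its \emph{frame} there is the basis $(u_{t,p},u_{t,q})$. We fix the
relative sign so that the positive combinations of the two vectors give the
interval of $\mathbb{RP}^1$ lying ahead of the curve. When the curve enters $t$,
the vector at the third vertex is then $u_{t,p}+u_{t,q}$. By this observation
and~\eqref{eq:kappa}, a left turn, a right turn and a crossing of the edge $i$
multiply the frame on the right by
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
D_i=X_i^{-1/2}E_i,\quad\text{where }
E_i=\begin{pmatrix}X_i&0\\0&1\end{pmatrix},
\]
respectively. Let $M_c$ be the ordered product of these matrices along the loop
or truncated arc~$c$.

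\begin{definition}\label{def:F}
If $c$ lifts to an arc from $z$ to $z'$, let $\bar c$ be the straight arc
joining the vertices $p(z)$ and $p(z')$, which are distinct because $l$ is in
minimal position. Suppose $\bar c$ crosses the edges $i_1,\dots,i_s$, with turns
$K_1,\dots,K_{s-1}\in\{L,R\}$ between them. Put
\[
F_c=\begin{pmatrix}1&1\end{pmatrix}E_{i_1}K_1E_{i_2}\cdots K_{s-1}E_{i_s}
\begin{pmatrix}1\\1\end{pmatrix},
\]
or $F_c=1$ if $s=0$. If $c$ is a loop not parallel to a hole, with crossings
$i_1,\dots,i_s$ and turns $K_1,\dots,K_s$, put
$F_c=\tr(E_{i_1}K_1\cdots E_{i_s}K_s)$. In both cases define $d_c\in\Z^n$ by
$X^{d_c}=X_{i_1}\cdots X_{i_s}$. For a loop parallel to a hole, put $F_c=1$ and
$d_c=0$. Finally, let $G_c=X^{-d_c}F_c$.
\end{definition}

The diagonal entries of $L$ and $R$ equal $1$, so $F_c$ has constant term $1$
and highest term $X^{d_c}$.

\subsection{A single curve}

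\begin{lemma}\label{lem:key}
For each lifted junction $z$, take $v_z=u_{t,p(z)}$, where $t$ is the last
triangle visited by the two truncated arcs travelling to $z$. Then every $c$ in
$\C$ or $\C^\circ$ satisfies
\[
A_c=X^{a_c}\,G_c(X),\qquad A_c^\circ=X^{a_c}B^{-x_c}\,G_c(\hX).
\]
\end{lemma}

\begin{proof}
We compute $A_c$ first and then compare $A_c^\circ$ with it.

\step{1}{The formula for $A_c$.}

If $c$ is a loop, then by equivariance $\pm M_c$ is the matrix of $\rho(c)$ in
the initial frame. If $c$ is not parallel to a hole, then
$\tr M_c=X^{-a_c}F_c$ and $d_c=2a_c$. If $c$ goes around a hole on its left,
then $M_c$ is a product of the upper triangular matrices $D_iL$, and the
required eigenvalue is $X^{a_c}$.

Let $c$ be an arc from $z$ to $z'$. Then $v_z$ is the right vector of the first
frame and $v_{z'}$ is the left vector of the last. Frames have determinant
$\pm1$, so $A_c=(M_c)_{11}$. The arc begins with a run of right turns around
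$p(z)$ and ends with a run of left turns around $p(z')$; either run may be
empty. Since $R$ fixes the row $(1\ 0)$ and $L$ fixes the column
$(1\ 0)^{\mathsf T}$, these turns can be deleted from the product, and each
crossing of an edge $i$ incident to $p(z)$ or $p(z')$ just contributes the
scalar $X_i^{1/2}$. The other crossings are those of $\bar c$, so these scalars
multiply to $X^{a_c-d_c/2}$. What remains of the product is either empty or
$LD_{i_1}K_1\cdots K_{s-1}D_{i_s}R$, and its upper left entry is
$X^{-d_c/2}F_c$. Hence $A_c=X^{a_c-d_c}F_c$.

\step{2}{The formula for $A_c^\circ$.}

Follow $c$ and record the value of $\kappa(B)$ at the left vertex of the frame.
By~\eqref{eq:kappa}, this value is multiplied by $(\hX_i/X_i)^{1/2}$ at a
crossing of $i$, by $1$ in a left turn, and by $B_e/B_{e'}$ in a right turn from
$e$ to $e'$. The total factor is
\[
(\hX/X)^{a_c}\,\Pi,\qquad \Pi=\prod_{\text{right turns}}B_e/B_{e'} .
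\]
A crossing of $e$ contributes $B_e$ to $\Pi$ if a right turn follows it, and
$B_e^{-1}$ if a right turn precedes it. Its net exponent is therefore its sign.

For a loop, this gives $\Pi=B^{x_c}$. The recorded value returns to itself, so
\begin{equation}\label{eq:loop}
1=(\hX/X)^{a_c}B^{x_c}.
\end{equation}
Step~1, applied to the vectors $\hat u$, gives $A_c^\circ=\hX^{a_c}G_c(\hX)$,
and the formula follows.

For an arc, write $\kappa_z=\kappa_{t,p(z)}(B)$ with $t$ as in the statement,
and let $e_0$ be the edge on which the truncated arc starts. The part discarded
at the end has no right turns. The part discarded at the beginning is a run of
right turns ending on $e_0$, unless $e_0$ is external, in which case
$B_{e_0}=1$. Thus $\Pi=B_{e_0}B^{x_c}$. By~\eqref{eq:kappa} the recorded value
starts at $(B_{e_0}\kappa_z)^{-1}$, and it ends at $\kappa_{z'}$. Therefore
\begin{equation}\label{eq:arc}
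\kappa_z\kappa_{z'}=(\hX/X)^{a_c}B^{x_c}.
\end{equation}
Step~1 and~\eqref{eq:partner} give
$A_c^\circ=(\kappa_z\kappa_{z'})^{-1}\hX^{a_c}G_c(\hX)$, and the formula follows
again.
\end{proof}

\subsection{The whole lamination}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit} for a
triangulation, with no reversed holes]
Insert Lemma~\ref{lem:key} in Definition~\ref{def:I}. By~\eqref{eq:b}, the
monomials multiply to $B^{-x^\circ}X^b$. This is Theorem~\ref{thm:explicit}.

Now put $d=\sum_{c\in\C}d_c$ and $d^\circ=\sum_{c\in\C^\circ}d_c$. Substituting
$G_c=X^{-d_c}F_c$ gives the formula of Theorem~\ref{thm:main} with
\[
g_j=-x_j^\circ-\sum_id_i^\circ\varepsilon_{ij},\qquad h=b+d-d^\circ .
\]
Thus $g$ and $h-b$ are integral. The function $\ID(l)$ is $X^b$ times a nonzero
rational function, so it is rational exactly when $b$ is integral.
\end{proof}

\begin{example}
Let $S$ be a disk with marked points $1,2,3,4$ in counterclockwise order and
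diagonal $13$. Let $\C$ consist of the arcs cutting off $1$ and $3$, and
$\C^\circ$ of the arcs cutting off $2$ and $4$. Then $b=-1$, $x^\circ=0$ and all
$G_c$ equal $1$. Accordingly,
$\ID(l)=A_{23}A_{14}/(A_{12}A_{34})=X^{-1}$.
\end{example}

It remains to recognize the polynomials. For an arc $c$, the polynomial used
in~\cite[Lemma~6.2.2]{thesis} is the one in the next proposition.

\begin{proposition}\label{prop:FZ}
Take a polygon made of finitely many triangles of $\tilde T$ and containing
$\bar c$. Then $F_c$ is the Fomin--Zelevinsky $F$-polynomial of $\bar c$ in the
cluster algebra of this polygon, evaluated at the $X_e$.
\end{proposition}

\begin{proof}
We treat the $X_e$ on the diagonals of the polygon as independent variables and
apply the definition from~\cite{FZ}. Initially each edge has $F=1$ and each
diagonal $e$ has coefficient $X_e$. Suppose the coefficient $y$ of a diagonal
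$13$ is a monomial with nonnegative exponents. Then the mutation rules for its
flip read as follows: $F_{13}F_{24}=yF_{12}F_{34}+F_{14}F_{23}$, the
coefficients of $14$ and $23$ are multiplied by $y$, and those of $12$ and $34$
are unchanged.

Let $o$ be the initial vertex of $\bar c$, and flip the edges crossed by
$\bar c$ in order. When the edge $pq$ is reached, with $p$ on the left, its
quadrilateral is $(1,2,3,4)=(p,o,q,r)$, where $pqr$ is a triangle of $\tilde T$.
By induction its coefficient $y$ has nonnegative exponents. The flip gives
$F_{or}=yF_{op}+F_{oq}$, and the coefficients of $pr$ and $rq$ become $yX_{pr}$
and $X_{rq}$. So the row vector $(yF_{op},\,F_{oq})$ attached to $pq$ is
replaced, at the next edge, by
\[
(yX_{pr}F_{op},\,F_{or})=(yF_{op},\,F_{oq})LE_{pr}\qquad\text{or}\qquad
(X_{rq}F_{or},\,F_{oq})=(yF_{op},\,F_{oq})RE_{rq},
\]
according to whether $\bar c$ turns left or right. The first vector is
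$(1\ 1)E_{i_1}$, and the $F$-polynomial of $\bar c$ is the sum of the entries of
the last. This is Definition~\ref{def:F}.
\end{proof}

\section{The general case}\label{sec:general}

We now allow reversed holes and arbitrary seeds. The first extension changes
only the vectors at the ends of an arc, and the second is a monomial
substitution.

\subsection{Reversed holes}

Each hole $\gamma$ determines a birational involution $\tau_\gamma$ of
$\mathcal D$. For every vertex $p$ over $\gamma$, it replaces $V_p$ and
$V_p^\circ$ by the other eigenlines of the monodromies around $p$. Vectors $v$
and $v^\circ$ on the new lines are partners when
\begin{equation}\label{eq:tau}
|\det(v,v_p)|=|\det(v^\circ,v_p^\circ)|.
\end{equation}
Geometrically, $\tau_\gamma$ keeps the hyperbolic structure on $S_{\mathcal D}$
and moves $p$ to the other end of its boundary geodesic. Condition
\eqref{eq:tau} says that the two horocycles meet this geodesic at points which
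are glued together.

If $l'$ is obtained from $l$ by changing the orientation of a hole $\gamma$ that
contains a junction, then by definition $\ID(l')=\ID(l)\circ\tau_\gamma$. In
other words, Definition~\ref{def:I} remains in force, but $v_z$ is taken in the
other eigenline when $z$ lies on a reversed hole. The same identity holds if
$\gamma$ contains no junction. Indeed, a loop $c$ parallel to $\gamma$ has
$A_c=A_c^\circ$ by Lemma~\ref{lem:key}, and $\tau_\gamma$ inverts this number.

\begin{lemma}\label{lem:reversed}
For arbitrary orientations, the two formulas of Lemma~\ref{lem:key} hold with
suitable vectors $v_z$ and polynomials $G_c\in\Z[X_1^{-1},\dots,X_n^{-1}]$ with
constant term~$1$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by the $X_i^{-1}$ in this ring. For a
lifted junction $z$, let $(u,u')$ be the frame in which the two arcs arrive at
their stopping edge $e$. Let $\kappa$ and $\kappa'$ be the values of $\kappa(B)$
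at its two vertices.

Suppose $z$ lies on a reversed hole, so that $u'\in V_{p(z)}$. In this frame the
monodromy around $p(z)$ is a product of the form
\[
N=\prod D_iR=\prod X_i^{1/2}\begin{pmatrix}1&0\\X_i^{-1}&X_i^{-1}\end{pmatrix}
=P^{1/2}\begin{pmatrix}1&0\\Q&P^{-1}\end{pmatrix},
\]
where $P$ is the product of the $X_i$ around the hole and $Q\in\mathfrak a$ is
positive. By~\eqref{eq:loop} we have $P(\hX)=P(X)$. The other eigenline is
spanned by the column $w_z=(1-P^{-1},\,Q)^{\mathsf T}$. Put
\[
v_z=(u,u')\,w_z(X),\qquad \hat v_z=(\hat u,\hat u')\,w_z(\hX).
\]
Then $|\det(v_z,u')|=|1-P^{-1}|=|\det(\hat v_z,\hat u')|$. By \eqref{eq:tau},
\eqref{eq:partner} and~\eqref{eq:kappa}, the partner of $v_z$ is
$\kappa'\hat v_z=(\kappa B_e)^{-1}\hat v_z$. We therefore set
$\kappa_z=\kappa B_e$. At all other junctions we keep $v_z=u$ and
$\kappa_z=\kappa$, and we set $w_z=(1,0)^{\mathsf T}$.

Equation~\eqref{eq:arc} remains true. An end on a reversed hole multiplies its
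left side by $B_e$. It also adds $1$ to $x_{c,e}$, because on the way to $z$ the
turn after $e$ is now a right turn instead of a left turn.

Reversing the direction of travel changes a frame $(u,u')$ into $(u',-u)$. Hence
an arc from $z$ to $z'$ has $A_c=|w_z^{\mathsf T}M_cw_{z'}|$. Define
\[
G_c=X^{-a_c}\,w_z^{\mathsf T}M_cw_{z'} .
\]
Modulo $\mathfrak a$ we have $w_z\equiv(1,0)^{\mathsf T}$ and
$X_i^{-1/2}D_i\equiv\operatorname{diag}(1,0)$, so $G_c\equiv1$. The function
$G_c$ has no zero on $\R_{>0}^n$, since the cusps and boundary geodesics
corresponding to different vertices of $\tilde T$ have no common point at
infinity. It is thus positive, and $A_c=X^{a_c}G_c(X)$. The formula for
$A_c^\circ$ follows from~\eqref{eq:arc} as before. Nothing changes for loops.
\end{proof}

The polynomial $G_c$ does not depend on the stopping edges. Indeed,
$X_e^{-1/2}D_eR$ preserves first entries, so it carries the column $w_z$ for the
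next edge to the column $w_z$ for $e$. We let $F_c$ be the unique Laurent
monomial multiple of $G_c$ that is a polynomial divisible by no variable. This
agrees with Definition~\ref{def:F} when no hole is reversed. Multiplying over
all curves, as in Section~\ref{sec:proof}, proves Theorem~\ref{thm:explicit} in
full, and Theorem~\ref{thm:main} for the seed of a triangulation.

\subsection{Arbitrary seeds}

For each self-folded triangle of $T$, with inner edge $f$ and outer edge $m$,
put
\[
\sX_f=X_fX_m,\qquad \sB_m=B_m/B_f .
\]
In all other cases put $\sX_i=X_i$ and $\sB_i=B_i$. Define $\varepsilon$ by
$\crr_i(B)=\prod_j\sB_j^{\varepsilon_{ij}}$ when $i$ is not an inner edge, and
by $\varepsilon_{fj}=\varepsilon_{mj}$. Since $\crr_f(B)=1$, the functions
$\sX_i\prod_j\sB_j^{\varepsilon_{ij}}$ are obtained from $\hX$ by the same
substitution that gives $\sX$ from $X$.

For a set $W$ of holes, let $\tau_W=\prod_{\gamma\in W}\tau_\gamma$. We call the
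functions $\sB_i\circ\tau_W$ and $\sX_i\circ\tau_W$, together with
$\varepsilon$, the \emph{chart} $(T,W)$. Unless $S$ is a sphere with three
holes, every seed is such a chart (Lemma~\ref{lem:charts}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the chart $(T,W)$, and let $l_W$ be $l$ with the orientations of the
holes in $W$ changed. Then $\ID(l)=\ID(l_W)\circ\tau_W$. Apply
Theorem~\ref{thm:explicit} to $l_W$ and $T$, and pass from $(B,X)$ to
$(\sB,\sX)$. This is an invertible monomial substitution, so the $G_c$ remain
Laurent polynomials. Normalizing them to polynomials $F_c$ divisible by no
variable gives the required formula, with $g\in\Z^n$ and $h\in\frac12\Z^n$.

For the sphere with three holes we have $\varepsilon=0$, and a mutation merely
inverts $B_k$ and $X_k$. This is again a monomial substitution, and the same
conclusion holds.

In any seed, the formula shows that $h$ is integral if and only if $\ID(l)$ is
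rational. Rationality does not depend on the seed, and by
Theorem~\ref{thm:explicit} it is equivalent to $b\in\Z^n$.
\end{proof}

\appendix
\section{Seeds and self-folded triangles}\label{app}

Here we describe all the seeds and extend Proposition~\ref{prop:FZ} to them. The
calculations are modeled on the treatment of tagged lambda lengths by Fomin and
Thurston~\cite{FT}. We assume that $S$ is not a sphere with three holes, and we
quote two facts.
\begin{enumerate}
\item[(a)] The flip of an internal edge $k$ that is not an inner edge changes
$\varepsilon$ and the $\sX_i$ by the mutation at $k$
(\cite[Proposition~4.8]{FST} and \cite[Proposition~9.8]{AB}).
\item[(b)] If $\gamma$ is the hole inside a self-folded triangle with edges $f$
and $m$, then $\tau_\gamma$ exchanges $\sX_f$ with $\sX_m$ and fixes the other
$\sX_i$ (\cite[Lemma~9.6]{AB}).
\end{enumerate}

\begin{lemma}\label{lem:charts}
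Statements (a) and (b) also hold for the $\sB_i$. Consequently every seed of
$\mathcal D$ is a chart $(T,W)$.
\end{lemma}

\begin{proof}
For (a), let $k$ be the diagonal $13$. The Pl\"ucker relation reads
\begin{equation}\label{eq:ptolemy}
A_{13}A_{24}=(1+X_k)A_{14}A_{23}.
\end{equation}
Dividing the same relation for $A^\circ$ by this one, we get
\[
(1+X_k)B_{13}B_{24}=X_kB_{12}B_{34}+B_{14}B_{23}.
\]
In the variables $\sB_i$, the two terms on the right have a common factor $B_f$
exactly when two adjacent sides of the quadrilateral project to the same edge
$f$. This happens exactly when the old or the new diagonal is the outer edge
around $f$. After any such factor is cancelled, the relation becomes the
mutation rule
\[
(1+\sX_k)\sB_k\sB_k'=\sX_k\prod_j\sB_j^{[\varepsilon_{kj}]_+}
+\prod_j\sB_j^{[-\varepsilon_{kj}]_+},\qquad [a]_+=\max(a,0).
\]
The other $\sB_j$ are unchanged.

For (b), let $N$ be the monodromy around a vertex over $\gamma$. Take
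eigenvectors $u'$ and $v$ with $|\det(v,u')|=|1-P^{-1}|$, as in
Lemma~\ref{lem:reversed}. Expanding an arbitrary vector $\xi$ in this basis
gives
\begin{equation}\label{eq:monogon}
|\det(\xi,N\xi)|=P^{1/2}\,|\det(\xi,u')|\,|\det(\xi,v)|.
\end{equation}
Take $\xi$ at the other end of $f$, and divide the same identity for the
partners by this one. The result is $B_m=B_f\cdot(B_f\circ\tau_\gamma)$. Since
$f$ is the only edge at $\gamma$, this proves (b).

The mutation at an inner edge $f$ is therefore obtained by adding $\gamma$ to
$W$ or removing it, and then flipping $m$. So the family of charts is closed
under mutation.
\end{proof}

A \emph{tagged arc} will mean an arc between vertices with a choice of eigenline
at each end lying on a hole. By the lemma, each cluster variable $\sB_j$ has the
form $A_c^\circ/A_c$ for a tagged arc $c$. Section~\ref{sec:general} defines a
polynomial $F_c$ for such an arc, relative to any initial seed.

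\begin{proposition}\label{prop:tagged}
If a tagged arc $c$ occurs in some seed, then $F_c$ is the Fomin--Zelevinsky
$F$-polynomial of the corresponding cluster variable.
\end{proposition}

\begin{proof}
After composing with $\tau_W$, we may assume that the initial chart is
$(T,\emptyset)$. Write $\doteq$ for equality up to a Laurent monomial in the
initial variables $X_i^{1/2}$. The vectors $u_{t,p}$ at a given vertex agree up
to such monomials, and so do the vectors on the other eigenline constructed in
Lemma~\ref{lem:reversed}. With these vectors, $A_c\doteq F_c$ for every tagged
arc. By~\eqref{eq:monogon}, the value of $A$ on an outer edge is $\doteq$ the
product of its values on the two tagged versions of the inner edge. Hence
$F_c=1$ in the initial seed. Moreover, \eqref{eq:ptolemy} and the cancellation
made in Lemma~\ref{lem:charts} give, for every mutation of every seed,
\[
F_kF_k'\doteq(1+\sX_k)\prod_jF_j^{[-\varepsilon_{kj}]_+}.
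\]
The Fomin--Zelevinsky polynomials $\Phi_j$ satisfy the same relation. Indeed,
by~\cite[Propositions~3.13 and~5.1]{FZ}, there are monomials $y_\pm$ in the
initial variables such that
\[
\Phi_k\Phi_k'=y_+\prod_j\Phi_j^{[\varepsilon_{kj}]_+}
+y_-\prod_j\Phi_j^{[-\varepsilon_{kj}]_+},\qquad
\sX_k=\frac{y_+}{y_-}\prod_j\Phi_j^{\varepsilon_{kj}}.
\]
By induction $F_c\doteq\Phi_c$. Neither polynomial is divisible by a variable
(for $\Phi_c$ this is \cite[Proposition~5.2]{FZ}), so they are equal.
\end{proof}

\end{document}
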